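\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage{enumitem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Growth rate of threshold words over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We count the words over $k$ letters that have no factor of exponent greater than Dejean's threshold $\frac{k}{k-1}$.
Shur and Gorbunova conjectured that their growth rate tends to a constant close to $1.242$, but the known lower bounds tend to $1$.
We show that the growth rate exceeds $1.11$ for every $k\ge39$ and $1.178$ for every large $k$.
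Our words have a letter that occurs exactly every $k+1$ positions, or exactly every $k-1$ positions, and we prove that the growth rates of such words converge.
Together with the cases treated by Rao, this settles Ochem's conjecture on letter frequencies for every $k\ge9$.
\end{abstract}

\section{Introduction}\label{sec:intro}
How many words avoid repetitions as well as the alphabet allows?
Dvo\v{r}\'akov\'a, Ochem, and Opo\v{c}ensk\'a~\cite{DOO} find the least critical exponent of an infinite binary word with at most $p$ palindromes, and decide when the optimal words are exponentially many. The ternary case is treated in~\cite{DMO}.
Over $k\ge5$ letters, the two goals no longer compete. By Dejean's theorem, completed in~\cite{Carpi,CR,Rao}, the least critical exponent is $\frac k{k-1}$. The words with no factor of larger exponent are called \emph{threshold words}, and they contain no palindrome longer than one letter.
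What remains is to count them. Let $\alpha_k$ denote their growth rate.

On the basis of computed upper bounds, Shur and Gorbunova~\cite{SG} conjecture that $\alpha_k$ tends to a constant $\hat\alpha\approx1.242$; see also~\cite{GS}.
Lower bounds are much harder to obtain. Kolpakov and Rao~\cite{KR} give sharp ones for $5\le k\le10$, and Tunev and Shur~\cite{TS} show that $\alpha_k>1$ for odd $k$ between $7$ and $101$; see also~\cite{Tunev}.
Currie, Mol, and Rampersad~\cite{CMR} prove that $\alpha_k>1$ for every $k\ge27$. They use Carpi's morphisms, whose length is quadratic in $k$, so their bound has the form $1+\Theta(k^{-2})$.
To our knowledge, it was open whether $\alpha_k$ stays away from $1$. We show that it does, as summarized in Table~\ref{tab:summary}.

\begin{table}[!htb]
\centering
\begin{tabular}{|l|l|l|}
\hline
Alphabet size & Growth rate & Source\\ \hline
$k\ge27$ & $\alpha_k\ge1+\Omega(k^{-2})$ & \cite{CMR}\\ \hline
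$k\ge39$ & $\alpha_k>1.11$ & Theorem~\ref{thm:main}.(a)\\ \hline
$k$ large enough & $\alpha_k>1.178$ & Theorem~\ref{thm:main}.(b)\\ \hline
$k\to\infty$ & $\alpha_k\to\hat\alpha\approx1.242$ & conjectured in~\cite{SG}\\ \hline
\end{tabular}
\caption{Growth rate of threshold words over $k$ letters.}\label{tab:summary}
\end{table}

The frequency of a letter in an infinite threshold word lies between $\frac1{k+1}$ and $\frac1{k-1}$. Ochem~\cite{Ochem} conjectures that the first value is attained for every $k\ge5$ and the second for every $k\ge6$. Chalopin and Ochem~\cite{CO} prove the smallest case of each statement, and Rao~\cite{Rao} proves both for $9\le k\le38$. We prove both for every $k\ge39$.

Our method is to force some letters to occur periodically. These letters cut the word into independent strips of bounded width, in which short repetitions are easy to exclude. The remaining repetitions are so long that a counting argument removes them.
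For threshold words with a periodic letter, we also prove the convergence that Shur and Gorbunova predict for all threshold words. We do not prove that $\alpha_k$ itself converges, and we do not reach the value $1.242$.
The proofs use neither a computer nor Dejean's theorem, so they include a new proof of that theorem for $k\ge39$.

\section{Preliminaries}\label{sec:pre}
Words are over the alphabet $\{\mathtt0,\dots,\mathtt{k-1}\}$ with $k\ge5$, and positions are numbered from $0$.
A \emph{repetition} with \emph{period} $p\ge1$ and \emph{excess} $m\ge1$ in a word $x$ is a pair of equal factors
$$x_i\cdots x_{i+m-1}=x_{i+p}\cdots x_{i+p+m-1},$$
called its first and second \emph{copies}. Its exponent is $\frac{p+m}p$. It is \emph{forbidden} if this exponent exceeds $\frac k{k-1}$, that is, if $m(k-1)>p$. So a threshold word is a word with no forbidden repetition.

The \emph{growth rate} of a factorial language with $c(n)$ words of length $n$ is $\lim c(n)^{1/n}$.
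A letter is \emph{pinned with step $N$} in a word if the positions where it occurs are exactly the positions in one residue class modulo $N$.
For $\eps\in\{+1,-1\}$, let $\alpha_k^\eps$ be the growth rate of the threshold words in which $\mathtt0$ is pinned with step $k+\eps$. Clearly, $\alpha_k\ge\alpha_k^\eps$.

A \emph{tiling} of an interval of integers, whose elements we call \emph{cells}, is a partition into \emph{monomers} $\{j\}$ and \emph{dimers} $\{j,j+1\}$. We write it as the word over $\{1,2\}$ that lists the lengths of the tiles. Let $\sigma$ be the involution that fixes the monomers and exchanges the two cells of every dimer.
A tiling of $[0,n)$, where $n\le\infty$, \emph{generates} the word $x$ of length $n+k$ such that
$$x_0,\dots,x_{k-1}\text{ are distinct}\qquad\text{and}\qquad x_{j+k}=x_{\sigma(j)}\quad\text{for }0\le j<n.$$
This word is unique up to renaming the letters. The map $\pi(j)=\sigma(j)+k$ is a bijection from $[0,n)$ onto $[k,n+k)$. It sends every position to the next occurrence of the same letter, at distance $k-1$, $k$, or $k+1$. In particular, the word determines the tiling. This is a form of Pansiot's encoding.

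\begin{lemma}[\cite{Pansiot}]\label{lem:pansiot}
Every threshold word $x$ of length at least $k+2$ is generated by a tiling, after deleting at most one letter at each end.
\end{lemma}
\begin{proof}
Any $k-1$ consecutive letters of $x$ are distinct. Say that $j$ is \emph{full} if $x_j,\dots,x_{j+k-1}$ are distinct. Otherwise $x_j=x_{j+k-1}$, so one of any two consecutive positions is full. If $j$ is full, then $x_{j+k}\in\{x_j,x_{j+1}\}$. If $x_{j+k}=x_j$, then $j+1$ is full and we place the monomer $\{j\}$. If $x_{j+k}=x_{j+1}$, then $j+1$ is not full, so $j+2$ is full. This forces $x_{j+k+1}=x_j$, and we place the dimer $\{j,j+1\}$.
\end{proof}

The next notions come from the cylindric and two-dimensional words of Shur and Gorbunova~\cite{SG,GS}.
A \emph{diagram} is a finite or infinite sequence of tilings of $\mathbb Z$, called \emph{rows}, with involutions $\sigma_0,\sigma_1,\dots$. A \emph{strand} is a sequence of cells $c_0,c_1,\dots$ with $c_{t+1}=\sigma_t(c_t)$, and $c_t$ is its cell at \emph{time} $t$. Two strands \emph{cross} in a row if they occupy the same dimer.
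A \emph{return} of \emph{lag} $\tau\ge1$ is a set of $\tau+1$ strands that occupy consecutive cells at some time $t$, and again consecutive cells, in the same order, at time $t+\tau$.

Given a tiling of $\mathbb N$, we extend it to $\mathbb Z$ by dimers and take as row $t$ its translate by $-tk$. This is the \emph{diagram of the generated word}. The strand that starts in cell $j\ge0$ is in cell $\pi^t(j)-tk$ at time $t$, so it follows the occurrences of one letter.

\begin{lemma}\label{lem:still}
During a return, no other strand passes from one side of the return to the other. Every strand of the return is in the same cell at times $t$ and $t+\tau$.
\end{lemma}
\begin{proof}
A strand that changes sides crosses $\tau+1$ strands in $\tau$ rows, which is impossible. So if the return is shifted by $s$ cells, then the strands in some half-line $(-\infty,c)$ at time $t$ fill the half-line $(-\infty,c+s)$ at time $t+\tau$. But in every row, as many strands enter $(-\infty,c)$ as leave it. Thus $s=0$.
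\end{proof}

The following lemma is essentially the absence of $4$- and $5$-repetitions found in~\cite{SG}. We include a proof.

\begin{lemma}\label{lem:four}
Suppose that no row of a diagram has two adjacent monomers and that no two consecutive rows share two adjacent tiles. Then the diagram has no return of lag at most $4$.
\end{lemma}
\begin{proof}
Let $I$ be the set of cells of a return of lag $\tau$, and let $T_1,\dots,T_\tau$ be the rows that it traverses. We use Lemma~\ref{lem:still} throughout.
If $\tau=1$, then $I$ consists of two monomers. If $\tau=2$, then $T_1$ and $T_2$ have the same tiles on the three cells of $I$, so they share two adjacent tiles.

Suppose that $\tau\ge3$. The inner cells of $I$ are not all monomers, so $I$ contains a dimer $\{c,c+1\}$ of $T_1$. Let $a$ and $b$ be the strands that start in $c$ and $c+1$, respectively.

If $\tau=3$, then the moves of $a$ are $(+1,0,-1)$ or $(+1,-1,0)$, and those of $b$ are $(-1,0,+1)$ or $(-1,+1,0)$. The second option holds for $a$ if and only if $T_2$ contains $\{c,c+1\}$, and the same is true for $b$. So $a$ and $b$ stand still in the same row, which gives two adjacent monomers.

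Let $\tau=4$. We claim that every dimer $\{c,c+1\}\subset I$ of $T_1$ belongs to $T_2$. Otherwise, one of its two strands keeps its direction in $T_2$, say $a$ by symmetry. Then the moves of $a$ are $(+1,+1,-1,-1)$. So $T_2$ and $T_3$ contain $\{c+1,c+2\}$, and $T_4$ contains $\{c,c+1\}$. Thus $b$ is in cell $c$ both before $T_2$ and after $T_3$. Hence $T_2$ and $T_3$ also share the tile of $c$, a contradiction. By reversing time, every dimer of $T_4$ contained in $I$ belongs to $T_3$.

By the claim, $a$ and $b$ are back in their cells after $T_2$. So $T_3$ and $T_4$ have the same tiles on $c$ and $c+1$, and these cells must form a single tile. Thus $\{c,c+1\}$ belongs to all four rows. As $|I|=5$, we may assume by symmetry that $\{c+2,c+3\}\subset I$. The tile of $c+2$ alternates between $\{c+2\}$ and $\{c+2,c+3\}$. So this dimer belongs to $T_1$ but not $T_2$, or to $T_4$ but not $T_3$. Both contradict the claim.
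\end{proof}

\section{Growth rate and letter frequency}\label{sec:growth}
\subsection{General result}
\begin{theorem}\label{thm:main}{\ }
\begin{enumerate}[label=(\alph*)]
\item For every $k\ge39$ and $\eps\in\{+1,-1\}$, we have $\alpha_k\ge\alpha_k^\eps>1.11$.
\item There is a constant $\gamma>1.178$ such that
$$\lim_{k\to\infty}\alpha_k^{+1}=\lim_{k\to\infty}\alpha_k^{-1}=\gamma.$$
In particular, $\liminf_{k\to\infty}\alpha_k\ge\gamma$.
\end{enumerate}
\end{theorem}

The constant $\gamma$ is defined in Section~\ref{sec:channels}. Items (a) and (b) are proved in Sections~\ref{sec:39} and~\ref{sec:limit}. Both rely on Proposition~\ref{prop:key}, whose proof occupies Section~\ref{sec:proof}.

\begin{corollary}
For every $k\ge9$, there exist an infinite threshold word with a letter of frequency $\frac1{k+1}$ and an infinite threshold word with a letter of frequency $\frac1{k-1}$.
\end{corollary}
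\begin{proof}
For $9\le k\le38$, this is the result of Rao~\cite{Rao}. For $k\ge39$, it follows from Theorem~\ref{thm:main}.(a) and K\H{o}nig's lemma.
\end{proof}

\subsection{Channels}\label{sec:channels}
For $w\ge2$, let $C_w$ be the set of words over $\{1,2\}$ whose letters sum to $w-2$. A sequence $\mathbf u=(u_0,u_1,\dots)$ of elements of $C_w$ defines a diagram $D(\mathbf u)$. Its row $t$ is tiled by $u_t$ on the cells $t+2,\dots,t+w-1$, and by dimers everywhere else.
The strands that start in the cells $0,-2,-4,\dots$ and $w,w+2,w+4,\dots$ move to the right in every row. Those that start in $0$ and $w$ are the \emph{rails}, and the cells strictly between the rails form a \emph{channel} of \emph{width} $w$.
We say that $\mathbf u$ is \emph{safe} if $D(\mathbf u)$ has no return.

By Lemma~\ref{lem:still}, a return contains no strand that always moves to the right. So its cells lie in the channel at both times $t$ and $t+\tau$. There are only $w-1-\tau$ such cells, hence
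\begin{equation}\label{eq:lag}
2\tau+2\le w.
\end{equation}
Moreover, a strand can cross a rail only from right to left, so a return stays in the channel at all intermediate times. This gives the following \emph{locality} property. If a diagram has the same tiles as $D(\mathbf u)$ on the cells $t,\dots,t+w+1$ of every row $t$, then its returns that start between the two rails are exactly the returns of $D(\mathbf u)$.

Let $\lambda_w$ be the growth rate of the safe sequences over $C_w$. By~\eqref{eq:lag}, these sequences correspond to the walks in a finite graph. So the prefixes of infinite safe sequences also have growth rate $\lambda_w$.

\begin{lemma}\label{lem:channels}{\ }
\begin{enumerate}[label=(\alph*)]
\item There is an infinite safe sequence for each of the widths $2$, $3$, and $4$. Every sequence over $\{12,21\}\subset C_5$ or over $\{22,121\}\subset C_6$ is safe.
\item The limit $\gamma=\lim_{w\to\infty}\lambda_w^{1/w}$ exists and equals $\sup_w\lambda_w^{1/w}$.
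\item We have $\lambda_{11}\ge6.07$, and thus $\gamma>1.178$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w\le11$, then every return has lag at most $4$ by~\eqref{eq:lag}, so we can use Lemma~\ref{lem:four}. A tile shared by the rows $t$ and $t+1$ must come from $u_t$ and $u_{t+1}$, because every other tile carries a strand that always moves to the right.
Say that a word of $C_w$ has the \emph{pair} $ab_i$ if it has the factor $ab$ preceded by letters of sum $i$. Since $u_{t+1}$ starts one cell to the right of $u_t$, the sequence $\mathbf u$ is safe as soon as
\begin{itemize}
\item no $u_t$ contains $11$, and
\item whenever $u_t$ has a pair $ab_i$, the word $u_{t+1}$ does not have the pair $ab_{i-1}$.
\end{itemize}

(a) For the widths $2$, $3$, and $4$, we repeat the empty word, the word $1$, and the word $2$, respectively. The pairs of $12$ and $21$ are $12_0$ and $21_0$. The pairs of $22$ and $121$ are $22_0$, $12_0$, and $21_1$. So both conditions hold.

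(b) Let $(u_t)$ and $(u'_t)$ be safe sequences of widths $w$ and $w'$. The diagram of the sequence $(u_t2u'_t)$, of width $w+w'$, consists of the two channels with a common rail. No return contains this rail, so the sequence is safe by locality. Hence $\lambda_{w+w'}\ge\lambda_w\lambda_{w'}$. Together with (a), this gives $\lambda_w\ge1$ for every $w\ge2$. As $\lambda_w\le2^w$, Fekete's lemma applies.

(c) Table~\ref{tab:eleven} lists the nine words of $C_{11}$ that avoid $11$, their pairs, and the successors excluded by the second condition. It also gives a weight to every word. The last column is the total weight of the allowed successors, which is always at least $6.07$ times the weight of the word. So $\lambda_{11}\ge6.07>1.178^{11}$.
\end{proof}

\begin{table}[!htb]
\centering
\begin{tabular}{|c|l|l|l|c|c|}
\hline
No. & Word & Pairs & Excluded & Weight & Total\\ \hline
1 & $12222$ & $12_0\ 22_1\ 22_3\ 22_5$ & 3, 4, 5, 7 & 31 & 189\\ \hline
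2 & $21222$ & $21_0\ 12_2\ 22_3\ 22_5$ & 4, 5, 7 & 37 & 226\\ \hline
3 & $22122$ & $22_0\ 21_2\ 12_4\ 22_5$ & 5, 6, 7 & 37 & 227\\ \hline
4 & $22212$ & $22_0\ 22_2\ 21_4\ 12_6$ & 1, 8, 9 & 36 & 219\\ \hline
5 & $22221$ & $22_0\ 22_2\ 22_4\ 21_6$ & 1, 2, 8 & 38 & 231\\ \hline
6 & $121212$ & $12_0\ 21_1\ 12_3\ 21_4\ 12_6$ & 2, 8, 9 & 35 & 213\\ \hline
7 & $121221$ & $12_0\ 21_1\ 12_3\ 22_4\ 21_6$ & 1, 2, 9 & 36 & 219\\ \hline
8 & $122121$ & $12_0\ 22_1\ 21_3\ 12_5\ 21_6$ & 3, 4, 5 & 37 & 225\\ \hline
9 & $212121$ & $21_0\ 12_2\ 21_3\ 12_5\ 21_6$ & 3 & 49 & 299\\ \hline
\end{tabular}
\caption{The channel of width $11$.}\label{tab:eleven}
\end{table}

We now assemble channels into a word. Fix $\eps\in\{+1,-1\}$ and put $N=k+\eps$.
A \emph{layout} is a list of channels whose widths $w_1,\dots,w_r$ have sum $N$ and satisfy $2\le w_i\le N/2$. Some of them, at least one, are designated as \emph{control channels}, and these have width $5$ or $6$.
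Given an infinite sequence $\mathbf u^{(i)}$ over $C_{w_i}$ for every $i$, we tile $\mathbb N$ by
\begin{equation}\label{eq:tiling}
2u^{(1)}_0\,2u^{(2)}_0\cdots2u^{(r)}_0\ \ 2u^{(1)}_1\,2u^{(2)}_1\cdots2u^{(r)}_1\ \cdots,
\end{equation}
where every word $u^{(i)}_t$ is written backwards if $\eps=-1$. Let $\mathbf x$ be the generated word.

In a control channel, every $u^{(i)}_t$ is one of the two words of Lemma~\ref{lem:channels}.(a), and we call it a \emph{choice}. We number the choices from left to right in~\eqref{eq:tiling}, and we let $e_j$ be the first cell of the $j$-th choice. Put
$$Q=\sum_{i=1}^r\left\lceil\frac{w_i}2\right\rceil-\eps.$$
The layout is \emph{admissible} if $e_{j+4}-e_j\le Q$ for every $j\ge1$.

\begin{proposition}\label{prop:key}
Consider an admissible layout, and fix any infinite safe sequences in the channels that are not control channels. Then $\mathbf x$ has a letter pinned with step $N$, whatever the choices. Moreover, for every $j\ge0$, there are at least $(9/5)^j$ ways to make the first $j$ choices such that the prefix of $\mathbf x$ of length $e_{j+1}+k$ is a threshold word.
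\end{proposition}

By renaming the letters, we always assume that $\mathtt0$ is pinned in $\mathbf x$.

\subsection{Alphabets with at least 39 letters}\label{sec:39}
\begin{proof}[Proof of Theorem~\ref{thm:main}.(a)]
If an admissible layout has $c$ control channels, then $e_j=jN/c+O(1)$. So Proposition~\ref{prop:key} gives $\alpha_k^\eps\ge(9/5)^{c/N}$. Since $(9/5)^{7/39}>1.11$, it suffices to find an admissible layout with $c/N\ge7/39$.
\begin{itemize}
\item If $N\ge40$, we write $N=5r+b$ with $r\ge8$ and $0\le b\le4$. We use $r$ control channels, of which $b$ have width $6$, and we arrange that no two of these $b$ channels are adjacent in the cyclic order. Then $e_{j+4}-e_j\le22$, whereas $Q\ge3r-1\ge23$. Also $r/N\ge8/44>7/39$.
\item Otherwise, $\eps=-1$ and $N\in\{38,39\}$. We use seven control channels of width $5$ and one other channel, of width $3$ or $4$. Then $e_{j+4}-e_j\le24=Q$.\qedhere
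\end{itemize}
\end{proof}

\subsection{Large alphabets}\label{sec:limit}
\begin{lemma}\label{lem:upper}
We have $(\alpha_k^\eps)^N\le\lambda_N$, where $N=k+\eps$.
\end{lemma}
\begin{proof}
Let $x$ be a long threshold word of length $n$ in which $\mathtt0$ is pinned with step $N$. We apply Lemma~\ref{lem:pansiot}. Every tiled position $j$ of the letter $\mathtt0$ satisfies $\pi(j)=j+N$. So it is the left cell of a dimer if $\eps=+1$, and the right cell of a dimer if $\eps=-1$.
Thus, after deleting a bounded number of letters at each end, $x$ is generated by a tiling $2u_02u_1\cdots2u_h$ with $u_t\in C_N$, where the $u_t$ are written backwards if $\eps=-1$. Here $h=n/N-O(1)$ can be taken to depend only on $n$ and $k$.

Between the strands of the first two occurrences of $\mathtt0$, the diagram of this word agrees with $D(u_0,\dots,u_{h-1})$, up to a translation and, if $\eps=-1$, a reflection. By Lemma~\ref{lem:still}, a return of lag $\tau$ in this channel gives a repetition in $x$ with period $\tau k$ and excess $\tau+1$. We have $\tau<k-1$ by~\eqref{eq:lag}, so $(\tau+1)(k-1)>\tau k$ and this repetition is forbidden. Hence $(u_0,\dots,u_{h-1})$ is safe. For fixed $k$, a bounded number of words $x$ give the same safe sequence, and the lemma follows.
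\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(b)]
Let $N\ge82$ and write $N=\ell_1+\cdots+\ell_9$, where every $\ell_i$ is $\lfloor N/9\rfloor$ or $\lceil N/9\rceil$. We use the layout with widths
$$5,\ \ell_1-5,\ 5,\ \ell_2-5,\ \dots,\ 5,\ \ell_9-5,$$
in which the first, third, \dots, seventeenth channels are the control channels. It is admissible, because
$$e_{j+4}-e_j\le\tfrac49(N+8)\le\tfrac N2-1\le Q.$$
By Proposition~\ref{prop:key}, any nine infinite safe sequences in the other channels can be completed to give arbitrarily long threshold words with a pinned letter. The prefix of length $nN+k$ of such a word determines the first $n$ terms of the nine sequences. With Lemma~\ref{lem:upper}, this gives
$$\prod_{i=1}^9\lambda_{\ell_i-5}\ \le\ (\alpha_k^\eps)^N\ \le\ \lambda_N.$$
By Lemma~\ref{lem:channels}, the $N$-th roots of both bounds tend to $\gamma$, and $\gamma>1.178$.
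\end{proof}

Every $\lambda_w$ is the spectral radius of a finite graph that does not depend on $k$. So wider channels give further lower bounds $\lambda_w^{1/w}$ on $\liminf\alpha_k$, and these bounds converge to $\gamma$. The convergence of $\alpha_k$ would follow from $\alpha_k/\alpha_k^{+1}\to1$, that is, from the statement that pinning one letter has asymptotically no cost. We leave this open.

\section{The repetitions in $\mathbf x$}\label{sec:proof}
In this section, we fix an admissible layout and we assume that all the sequences $\mathbf u^{(i)}$ are safe. For the control channels, this holds whatever the choices, by Lemma~\ref{lem:channels}.(a).

\subsection{Pinned letters}
The dimers written as $2$ in~\eqref{eq:tiling} are called \emph{rail dimers}. Let $P$ be the set of their left cells if $\eps=+1$, and the set of their right cells if $\eps=-1$. It is a union of $r$ residue classes modulo $N$, and the cyclic gaps between these classes are $w_1,\dots,w_r$.
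For every position $j$, we have
\begin{equation}\label{eq:move}
\pi(j)=j+N-\eps\,d(j),\qquad\text{where}\quad d(j)=1-\eps(\sigma(j)-j)\in\{0,1,2\}.
\end{equation}
If $j\in P$, then $d(j)=0$. The least element of each class of $P$ is smaller than $k$, so this class is the set of all occurrences of one letter. Thus $r$ letters are pinned with step $N$, which is the first assertion of Proposition~\ref{prop:key}.

A position $j$ is a \emph{neighbor} if $j-1$ or $j+1$ is congruent modulo $N$ to an element of $P$. A neighbor is not in $P$. It is the last cell of its tile if $\eps=+1$, and the first cell of its tile if $\eps=-1$. So $d(j)\ge1$ for every neighbor $j$.

\begin{lemma}\label{lem:lap}
If $j$ is a neighbor and $x_j=x_{j+qN}$ with $q\ge1$, then $q\ge Q$.
\end{lemma}
\begin{proof}
Write $j+qN=\pi^s(j)$. By~\eqref{eq:move}, the residues of $j,\pi(j),\dots,\pi^s(j)$ form a closed walk on $\mathbb Z/N\mathbb Z$ whose steps have size $0$, $1$, or $2$ and all go in the direction $-\eps$. Since $d(j)\ge1$, this walk winds $J\ge1$ times around the cycle, and $q=s-\eps J$.

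The walk avoids the residues of $P$, so it can pass such a residue $a$ only by a step from $a+\eps$ to $a-\eps$. Hence it visits all the residues $a+\eps$ in cyclic order, $J$ times over. Going from one of them to the next covers some distance $w_i$ and takes at least $\lceil w_i/2\rceil$ steps. Therefore $s\ge J(Q+\eps)$, and $q\ge JQ\ge Q$.
\end{proof}

\subsection{Forbidden repetitions are long}
Put $\mu=2$ if $\eps=+1$, and $\mu=1$ if $\eps=-1$.

\begin{lemma}\label{lem:long}
Every forbidden repetition in $\mathbf x$ has period $qN$ for some integer $q\ge Q$, and its excess is at least $q+\mu$.
\end{lemma}
\begin{proof}
Consider a forbidden repetition with period $p$ and excess $m$.

Suppose first that its first copy contains a position of $P$. Then $p=qN$ for some $q\ge1$, and $m>qN/(k-1)\ge q$. So $m\ge2$ and the first copy contains a neighbor. Lemma~\ref{lem:lap} gives $q\ge Q$. If $\eps=-1$, we are done. If $\eps=+1$, then $q\ge N/2-1=(k-1)/2$, so that
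$$m>q+\frac{2q}{k-1}\ge q+1.$$

Suppose now that the first copy contains no position of $P$. Then $m<N/2$. For every position $j$ of the first copy, we have $j+p=\pi^{s(j)}(j)$ for some $s(j)\ge1$, and
$$s(j)(k-1)\le p\le s(j)(k+1).$$
In particular, $s(j)<m$. If $s(j)<s(j')$, then $(s(j)+1)(k-1)\le s(j)(k+1)$. This gives $k-1\le2s(j)\le2m-4<N-4$, which is false. So all the $s(j)$ are equal to some $\tau$ with $1\le\tau<m$.

Thus, in the diagram of $\mathbf x$, the strands that start in the first $\tau+1$ positions of the first copy form a return of lag $\tau$. This return starts between two consecutive elements of $P$. The strands that start in these two elements move by $\eps$ in every row. Between them, the diagram agrees with the diagram of a suffix of some $\mathbf u^{(i)}$, up to a translation and, if $\eps=-1$, a reflection. By locality, $\mathbf u^{(i)}$ is not safe, a contradiction.
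\end{proof}

\subsection{Counting the choices}
We use the inductive counting method of Kolpakov~\cite{Kolpakov} and Rosenfeld~\cite{Rosenfeld}. The additional point is that, by Lemma~\ref{lem:lap}, at most one value of $q$ in each interval of length $Q$ has to be considered.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $f_j=e_j+k$. The first $j$ choices determine the tiling of $[0,e_{j+1})$, and thus the prefix $X_j$ of $\mathbf x$ of length $f_{j+1}$. We call these $j$ choices \emph{good} if $X_j$ is a threshold word, and we let $g_j$ be the number of good sequences of $j$ choices.

Admissibility gives $Q\ge20$, so $f_1\le N+k<QN$. Hence $X_0$ is a threshold word by Lemma~\ref{lem:long}, and $g_0=1$.
We prove by induction that $g_j\ge\beta g_{j-1}$ for every $j\ge1$, where $\beta=9/5$.

One option for the $h$-th choice starts with a monomer and the other starts with a dimer. They give $x_{f_h}=x_{e_h}$ and $x_{f_h}=x_{e_h+1}$, respectively, and these two letters are distinct. So the $h$-th choice is determined by $X_{h-1}$ and the letter $x_{f_h}$.

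Consider a sequence of $j$ choices that is not good, but whose first $j-1$ choices are good. Then $X_j$ has a forbidden repetition whose second copy ends at a position in $[f_j,f_{j+1})$. By Lemma~\ref{lem:long}, it has period $qN$ with $q\ge Q$ and excess $m\ge q+\mu$. We say that the sequence has \emph{type} $i=\lfloor q/Q\rfloor\ge1$. The second copy starts at a position $z$ such that
\begin{equation}\label{eq:start}
QN\le z\le f_{j+1}-m\le f_{j+1}-iQ-\mu.
\end{equation}
If $j<4i$, then admissibility gives $f_{j+1}-iQ\le f_1<QN$, which contradicts~\eqref{eq:start}. So $l=j+1-4i$ is at least $1$. Admissibility now gives $f_{j+1}-iQ\le f_l$. Hence the second copy contains the position $y=f_l-\mu$ and the positions $f_l,\dots,f_j$.

We claim that the first $l-1$ choices and the type $i$ determine the whole sequence.
The $l$-th choice is preceded by the rail dimer $\{e_l-2,e_l-1\}$. It follows that $f_l-1\in P$ if $\eps=+1$, and $f_l-2\in P$ if $\eps=-1$. In both cases, $y$ is a neighbor, and so is every position congruent to $y$ modulo $N$.
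The position $y$ lies in $X_{l-1}$, and we have $x_{y-qN}=x_y$. By Lemma~\ref{lem:lap}, two values of $q$ that satisfy this equality differ by at least $Q$. Since $iQ\le q<(i+1)Q$, the word $X_{l-1}$ and the type $i$ determine $q$. Then the equalities
$$x_{f_h}=x_{f_h-qN}\qquad\text{for }h=l,\dots,j$$
determine the remaining choices one after the other. This proves the claim.

The first $l-1=j-4i$ choices are good, so at most $g_{j-4i}$ sequences have type $i$. By induction, $g_{j-4i}\le\beta^{1-4i}g_{j-1}$. Therefore
$$g_j\ \ge\ 2g_{j-1}-\sum_{i\ge1}\beta^{1-4i}g_{j-1}\ =\ \left(2-\frac\beta{\beta^4-1}\right)g_{j-1}\ \ge\ \beta g_{j-1},$$
because $\beta^4>10$ gives $\beta/(\beta^4-1)<1/5$.
\end{proof}

\end{document}
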